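\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{On the Minimum Number of Designed Measurements for Reliable Compressive Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

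\begin{document}
\maketitle

\begin{abstract}
This paper asks how few designed linear measurements can classify, with vanishing error in the low-noise limit, signals from $L$ zero-mean Gaussian classes that occupy generic $r$-dimensional subspaces of $\R^N$. Reboredo, Renna, Calderbank and Rodrigues proved that $\min\{L-1,r+1\}$ measurements suffice. We show that, for $L\ge3$, the governing quantity is the least integer $m\ge2$ with $m(N-m)\ge(L-1)(r+1-m)$, which is roughly $Lr/(N+L)$ when $r\ll N$. Specifically: i) almost surely at least $m$ measurements are needed, and $m$ is the exact minimum on an open set of real sources and for almost all complex sources; ii) almost every real source needs at most $1.3m+O(\sqrt m)$ measurements; iii) for uniformly distributed subspaces, with high probability, $(1+o(1))m+1$ measurements suffice if $r=o(N)$, and $m+1$ suffice if $r=o(N^{1/3})$; iv) no function of $(N,L,r)$ gives the real minimum almost surely in all cases. We also determine the best decay exponent of the error probability for every measurement budget, exactly for complex sources and to within an additive constant for real ones.
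\end{abstract}

\section{Introduction}

A compressive classifier decides which class produced a high-dimensional signal from a few noisy linear measurements. In applications such as face recognition and motion segmentation each class lies close to a low-dimensional subspace, and a mixture of zero-mean, low-rank Gaussian distributions is a standard model. For this model, the tradeoff between the number of classes and the error probability is studied in \cite{NRC}, and the effect of the angles between the subspaces in \cite{HQC}.

The closest work is that of Reboredo, Renna, Calderbank and Rodrigues \cite{RRCR}. For $L$ classes of rank $r$ in $\R^N$, they show that the error probability vanishes with the noise if one takes $r+1$ random measurements or $\min\{L-1,r+1\}$ designed ones \cite[Props.~1 and 5]{RRCR}. They also give sufficient conditions for a prescribed rate of decay. Their analysis uses the Bhattacharyya bound, and their multiclass design takes every row of the measurement matrix from the null space of one class. This leaves the following question open:

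\vspace{0.2cm}
\emph{When all measurement matrices are allowed, how many rows are necessary and sufficient?}
\vspace{0.2cm}

We give a converse that holds for all matrices, together with achievability results that match it exactly or nearly. The gain over \cite{RRCR} can be large. In the two synthetic examples of that paper the bound is 10, whereas the true minima are 3 and 2. The reason is that a one-vs-all detector need not be a row of the matrix. It only has to lie in the row space, and a row space of small dimension can contain a detector for each of many classes.

Finding such a row space is a problem of Schubert calculus, and we draw on earlier work in that area. Over algebraically closed fields, the dimension count that defines $m$ is known to guarantee a subspace meeting given subspaces; it appears as a lower bound for subspace designs \cite{FS,BCDZ}. The corresponding problem for higher-dimensional intersections is related to sums of projections \cite{KRS,BLR}. Over the reals, solutions exist for some configurations \cite{Sottile} but not for others \cite{FM1}. Feh\'er and Matszangosz \cite{FM2} showed that Pontryagin classes force real solutions of ``doubled'' problems, and we use their idea for the decay exponent. Expected numbers of real solutions of random Schubert problems are studied in \cite{BL}, but an expectation does not give existence with high probability. For that we combine a second moment estimate with bounded differences, a device due to Frieze \cite{Frieze}; second moments are applied to random real polynomial systems in \cite{Subag}. The main new steps are this estimate and the real constructions of Appendix~\ref{app:main}.

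Section~\ref{sec:ps} sets up the problem, and Section~\ref{sec:exp} reduces it to geometry. Section~\ref{sec:des} contains the main results, which Section~\ref{sec:num} evaluates on examples. Section~\ref{sec:disc} describes what remains open, and Section~\ref{sec:conc} concludes. The longer proofs are in the Appendices.

Matrices and vectors are boldface, and $\|\cdot\|$ is the Euclidean or operator norm. The Grassmannian of $M$-dimensional subspaces of $V$ is $\Gr(M,V)$. Two subspaces \emph{meet} if they share a nonzero vector. We write $(a)_j=a(a+1)\cdots(a+j-1)$, and logarithms are natural.

\section{Problem Statement}\label{sec:ps}

The classifier observes
\begin{equation}
\by=\bPhi\mathbf{x}+\mathbf{e},
\end{equation}
where $\bPhi\in\R^{M\times N}$ is the measurement kernel and $\mathbf e$ is independent white Gaussian noise of variance $\sigma^2$. Our assumptions on the source are those of \cite{RRCR}:
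\begin{itemize}
\item[A.1] Class $i\in\{1,\dots,L\}$ occurs with probability $p_i>0$.
\item[A.2] In class $i$, the signal $\mathbf x$ is zero-mean Gaussian with covariance $\mathbf\Sigma_i$.
\item[A.3] Each image $\cR_i=\mathrm{Im}(\mathbf\Sigma_i)$ has dimension $r$, where $1\le r<N$.
\item[A.4] The $\cR_i$ are drawn independently from densities on $\Gr(r,\R^N)$.
\end{itemize}
We put $\cN_i=\cR_i^\perp$ and $n=L-1$. The kernel may depend on the source but not on $\sigma$. The error probability of the maximum \emph{a posteriori} classifier is $P_e$, and classification is \emph{reliable} if $P_e\to0$ as $\sigma\to0$. The terms ``almost surely'' and ``almost every'' refer to the subspaces. In the \emph{complex model}, the subspaces and the kernel are complex and the Gaussian vectors are circularly symmetric.

\section{Misclassification Probability, Exponent and Transversals}\label{sec:exp}

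A converse requires the true behavior of $P_e$ rather than an upper bound. Let $\cV_i=\bPhi\cR_i$, $r_i=\dim\cV_i$ and $r_{ij}=\dim(\cV_i+\cV_j)$, and define
\begin{equation}
\kappa=\min_{i\ne j}\big(r_{ij}-\min\{r_i,r_j\}\big).
\end{equation}
This is the least injection distance, in the sense of \cite{SK}, between two measured subspaces.

\begin{lemma}\label{lem:exp}
Under A.1 and A.2 there are constants $c_1,c_2>0$ such that, for all small $\sigma$,
\[
c_1\sigma^{\kappa}\le P_e\le c_2\big(\sigma\log(1/\sigma)\big)^{\kappa}.
\]
Hence classification is reliable if and only if $\kappa\ge1$, and $-\log P_e/\log(1/\sigma^2)\to\kappa/2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:exp}.
\end{IEEEproof}

The pairwise exponent $(2r_{ij}-r_i-r_j)/4$ of \cite{RRCR} is therefore exact only when $r_i=r_j$. In the complex model all real dimensions double, and the exponent is $\kappa$.

Let $\cW$ be the row space of $\bPhi$ (conjugated in the complex model). Put $a_i=\dim(\cW\cap\cN_i)$ and $a_{ij}=\dim(\cW\cap\cN_i\cap\cN_j)$. Since $r_i=\dim\cW-a_i$ and $r_{ij}=\dim\cW-a_{ij}$,
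\begin{equation}\label{eq:kappa}
\kappa=\min_{i\ne j}\big(\max\{a_i,a_j\}-a_{ij}\big).
\end{equation}
Clearly $\kappa\le\min\{r,N-r\}$. For $1\le k\le\min\{r,N-r\}$, let $M_k^*$ be the least number of rows of a kernel with $\kappa\ge k$. Then $M^*=M_1^*$ is the minimum number of measurements for reliable classification. In the real model, $M^*_{\lfloor2d_0\rfloor+1}$ is the minimum for an exponent above $d_0$.

An \emph{$(M,k)$-transversal} of a family of subspaces is a subspace of dimension at most $M$ that intersects each member in dimension at least $k$. By compactness of the Grassmannian, the families that have one form a closed set.

\begin{lemma}\label{lem:trans}
Assume A.1--A.4 and $L\ge3$, in the real or complex model. Almost surely, $M_k^*\le M$ if and only if $M\ge2k$ and some $n$ of the $L$ null spaces have an $(M,k)$-transversal.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:trans}.
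\end{IEEEproof}

Every subspace of dimension $r+k$ is an $(r+k,k)$-transversal, so $M_k^*\le r+k$ almost surely.

\section{Designed Measurements}\label{sec:des}

Assumptions A.1--A.4 are in force throughout this section.

\subsection{Two classes}

\begin{proposition}\label{prop:two}
If $L=2$, then $M_k^*=k$ almost surely.
\end{proposition}
\begin{IEEEproof}
By \eqref{eq:kappa}, $\kappa\le\dim\cW$. Almost surely $\cN_1\cap\cN_2$ has codimension $\min\{r,N-r\}\ge k$ in $\cN_1$. So there is a $k$-dimensional $\cW\subset\cN_1$ that does not meet $\cN_2$, and it has $\kappa=k$.
\end{IEEEproof}

An exponent above $d_0$ thus costs exactly $\lfloor2d_0\rfloor+1$ measurements, compared with the bound $\lfloor4d_0\rfloor+1$ of \cite[Prop.~4]{RRCR}.

\subsection{Multiple classes: reliable classification}

From now on $L\ge3$. A row space of dimension $M\le r$ has $M(N-M)$ degrees of freedom, and meeting one null space uses $r+1-M$ of them. This suggests the definition
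\begin{equation}\label{eq:m}
m=\min\{M\ge2:\ M(N-M)\ge n(r+1-M)\}.
\end{equation}
Both $M=n$ and $M=r+1$ satisfy the inequality, so $m\le\min\{L-1,r+1\}$. The inequality for $m$ can be rewritten as
\begin{equation}\label{eq:m2}
n(r+1)\le m(N+n-m).
\end{equation}
For $r=o(N)$ we get $m=(1+o(1))\,n(r+1)/(N+n)+O(1)$. We also put
\[
M_{\rm lin}=\max\{2,\lfloor nr/N\rfloor+1\}.
\]

\begin{proposition}\label{prop:main}
Almost surely,
\begin{equation}\label{eq:main}
m\le M^*\le\min\{\,r+1,\ M_{\rm lin},\ 1.3\,m+4\sqrt m+2\,\}.
\end{equation}
Moreover, $M^*=m$ for almost every source in a nonempty open set of real sources, and $M^*=m$ almost surely in the complex model.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The second statement shows that the lower bound cannot be raised for any value of $(N,L,r)$. The upper bound never exceeds that of \cite{RRCR}, because $M_{\rm lin}\le n$. For $L\ge4$ we have $M_{\rm lin}<n$ as soon as $n(N-r)>N$, so the one-vs-all design is then not optimal. If $n(m-1)\le N$, then \eqref{eq:m2} gives $M_{\rm lin}\le m+1$, and so $M^*\in\{m,m+1\}$ almost surely.

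When $M=M_{\rm lin}\le r$, a reliable kernel is obtained from a single linear system. Draw standard Gaussian vectors $\bu_1,\dots,\bu_n\in\R^M$, and let $\bPhi$ be a Gaussian random element of the solution space of
\begin{equation}\label{eq:design}
\bu_i^T\bPhi\,\mathbf\Sigma_i=\mathbf 0,\qquad i=1,\dots,n .
\end{equation}
The statistic $\bu_i^T\by$ is then pure noise in class $i$ and in no other class. In this way $n$ detectors share $M$ measurements.

For the uniform distribution, which is the one used in the synthetic experiments of \cite{RRCR}, the factor $1.3$ can be removed at low rank.

\begin{proposition}\label{prop:haar}
There is an absolute constant $C$ with the following property. Let the $\cR_i$ be uniformly distributed on $\Gr(r,\R^N)$, and let $C\sqrt{r/N}\le\delta\le1$. Then, with probability at least $1-e^{-\delta^3N/2}$,
\[
m\le M^*\le m+\lfloor\delta m\rfloor+1 .
\]
\end{proposition}
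\begin{IEEEproof}
See Appendix~\ref{app:haar}.
\end{IEEEproof}

Letting $\delta\to0$ slowly, or taking $\delta=1/(r+2)$, gives the following.

\begin{corollary}
For uniformly distributed subspaces and $N\to\infty$, the following hold with probability tending to one, uniformly in $L\ge3$. If $r=o(N)$, then $m\le M^*\le(1+o(1))m+1$. If $r=o(N^{1/3})$, then $M^*\in\{m,m+1\}$.
\end{corollary}

One might hope that $M^*=m$ almost surely for real sources as well. This is false, and no other formula can take its place. The obstruction is the four-subspace problem of \cite{FM1}.

\begin{proposition}\label{prop:no}
Let $L=5$ and $N=2r$ with $r$ even. For uniformly distributed real subspaces, $M^*=2$ and $M^*=3$ both have positive probability.
\end{proposition}
\begin{IEEEproof}
Here $m=2$ and $M_{\rm lin}=3$. By Proposition~\ref{prop:main}, it suffices to find an open set on which $M^*>2$. Identify $\R^N$ with $\C^{r/2}\oplus\C^{r/2}$. Choose $z_1,\dots,z_5\in\C$ with no four on a circle or line, and let $\cN_i=\{(\bv,z_i\bv):\bv\in\C^{r/2}\}$.

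A real plane that meets $\cN_1,\dots,\cN_4$ is spanned by two vectors $(\bv,z_1\bv)$ and $(\bw,z_2\bw)$. For $j=3,4$ there are then nonzero reals $s_j,t_j$ with
\[
s_j(z_1-z_j)\bv+t_j(z_2-z_j)\bw=\mathbf 0 .
\]
This makes the cross-ratio of $z_1,\dots,z_4$ real, a contradiction. By symmetry, no four of the $\cN_i$ have a $(2,1)$-transversal. This is an open condition, and Lemma~\ref{lem:trans} gives $M^*>2$.
\end{IEEEproof}

\subsection{Multiple classes: decay exponent}

Let $\mathcal A_n$ be the set of numbers $\alpha$ for which $\alpha\bI$ is a sum of $n$ orthogonal projections on some nonzero finite-dimensional complex space. For $k\le M<r+k$, call $(M,k)$ \emph{admissible} if there is an $\alpha\in\mathcal A_n$ with
\begin{equation}\label{eq:adm}
\frac{nk}{M}\le\alpha\le\frac{N-M}{r+k-M}.
\end{equation}
Let $m_k$ be the least $M\ge2k$ such that $M=r+k$ or $(M,k)$ is admissible.

The set $\mathcal A_n$ is known explicitly \cite{KRS}. For $n\ge4$ it contains every rational $\alpha$ with $\alpha(n-\alpha)\ge n$. So for $2k\le M\le(n-2)k$, admissibility is just the inequality $nk(r+k-M)\le M(N-M)$.

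We also have $m_1=m$. Indeed, for $k=1$, \eqref{eq:adm} implies the inequality in \eqref{eq:m}. Conversely, take $\alpha=1$ if $M>n$. If $M\le n$, take $\alpha=n/M$, which lies in $\mathcal A_n$ because $M$ rows of the $n$-point Fourier matrix give an equal-norm tight frame.

\begin{proposition}\label{prop:k}
Let $1\le k\le\min\{r,N-r\}$.
\begin{enumerate}
\item Almost surely $M_k^*\ge m_k$. Equality holds for almost every source in a nonempty open set of real sources, and almost surely in the complex model.
\item If $N$, $r$ and $k$ are even, then $M_k^*\le2\lceil m_k/2\rceil$ almost surely.
\item If $k+4\le\min\{r,N-r\}$, then $M_k^*\le m_{k+4}$ almost surely.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendices~\ref{app:complex} and \ref{app:double}.
\end{IEEEproof}

Hence, for any densities in A.4, the best exponent attainable with $M$ real measurements almost surely lies in $[k_0/2-2,\,k_0/2]$. Here $k_0$ is the largest $k$ with $m_k\le M$, or $0$ if there is none. This replaces the integer program of \cite[Prop.~6]{RRCR}, which gives only a sufficient condition.

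\section{Numerical Examples}\label{sec:num}

Table~\ref{tab} evaluates \eqref{eq:main}; no simulation is involved. The first three rows use the parameters of the two synthetic experiments and of the face model in \cite{RRCR}, and there the bounds coincide. The numerical design methods tested in \cite{RRCR} needed 10 measurements in the first two cases, so they did not attain the low-noise optimum.

\begin{table}[h]
\caption{Number of measurements for reliable classification under A.1--A.4.}\label{tab}
\centering
\begin{tabular}{ccc|c|c|c|c}
$N$&$L$&$r$&bound of \cite{RRCR}&$m$&$M_{\rm lin}$&$M^*$ (almost surely)\\\hline
64&11&14&10&3&3&3\\
64&12&9&10&2&2&2\\
256&5&9&4&2&2&2\\
1000&101&50&51&5&6&5 or 6
\end{tabular}
\end{table}

\section{Discussion: The Remaining Gap}\label{sec:disc}

Proposition~\ref{prop:no} rules out an exact almost sure formula for real sources. We have not decided whether $M^*-m$ is almost surely bounded by an absolute constant.

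For uniformly distributed subspaces, the bound $M^*\le(1+o(1))m+1$ holds with high probability in three regimes: when $r=o(N)$, by Proposition~\ref{prop:haar}; when $L=o(N)$, by \eqref{eq:m2} and $M^*\le M_{\rm lin}$; and when $L/N\to\infty$, by \eqref{eq:m2} and $M^*\le r+1$. When $r$, $L$ and $N$ are all of the same order, we prove only a factor $1.3+o(1)$.

Finally, our results concern the limit $\sigma\to0$ for exactly low-rank classes. We do not control the constants in Lemma~\ref{lem:exp}, and at a fixed noise level a kernel with more rows may do much better.

\section{Conclusions}\label{sec:conc}

The number of designed measurements needed to classify generic subspaces is governed by the count \eqref{eq:m}, which, unlike the earlier bound, decreases as the ambient dimension grows. The count is exact for complex sources, and within a factor $1.3$ for almost all real sources, up to a lower-order term. It is asymptotically exact for uniformly distributed real sources of low rank.

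\appendices

\section{Proof of Lemma~\ref{lem:exp}}\label{app:exp}

Let $f_i$ be the density of $\by$ in class $i$, and let $e_{ij}=\int\min\{f_i,f_j\}$. Since $P_e=\int(\sum_ip_if_i-\max_ip_if_i)$,
\[
\max_{i\ne j}\ \min\{p_i,p_j\}\,e_{ij}\le P_e\le\sum_{i<j}e_{ij}.
\]
Fix a pair with $r_i\ge r_j$. The constants below do not depend on $\sigma$.

The set $\{\|\by\|\le1,\ \mathrm{dist}(\by,\cV_i\cap\cV_j)\le\sigma\}$ has volume of order $\sigma^{M-r_i-r_j+r_{ij}}$. On this set $f_i\gtrsim\sigma^{r_i-M}$ and $f_j\gtrsim\sigma^{r_j-M}\ge\sigma^{r_i-M}$. Hence $e_{ij}\gtrsim\sigma^{r_{ij}-r_j}$.

For the upper bound, let $D=\{\mathrm{dist}(\by,\cV_j)\le\sigma\log(1/\sigma)\}$. Then $e_{ij}\le\int_Df_i+\int_{D^c}f_j$. The second term is a tail probability of the noise, and it decays faster than every power of $\sigma$. In class $i$, the projection of $\by$ on $\cV_j^\perp$ has $r_{ij}-r_j$ principal variances bounded away from zero. So the first term is $O((\sigma\log(1/\sigma))^{r_{ij}-r_j})$.

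\section{Proof of Lemma~\ref{lem:trans}}\label{app:trans}

Suppose $\kappa\ge k$. By \eqref{eq:kappa}, at most one $a_i$ is smaller than $k$, so $\cW$ is a transversal of $n$ null spaces. Since $L\ge3$, there are two indices with $a_i\ge a_j\ge k$. Then $\dim\cW\ge a_i+a_j-a_{ij}\ge k+a_j\ge2k$.

For the converse, we may assume that $2k\le M\le r+k$ and that the $n$ spaces are $\cN_1,\dots,\cN_n$. Let $\mathcal I$ be the set of tuples $(\cW,\cU_1,\dots,\cU_n,\cN_1,\dots,\cN_L)$ with
\[
\dim\cW=M,\quad\dim\cU_i=k,\quad\dim\cN_i=N-r,\quad\cU_i\subset\cW\cap\cN_i\ \ (i\le n).
\]
It is a tower of Grassmann bundles, hence a smooth irreducible variety. Let $\pi$ be its projection onto $(\cN_1,\dots,\cN_L)$.

Call a point of $\mathcal I$ \emph{good} if, for all $i\le n$, we have $\cW\cap\cN_i=\cU_i$ and $\cU_i\cap\cN_j=0$ for every $j\ne i$. At a good point $\kappa\ge k$, by \eqref{eq:kappa}. Goodness is a Zariski open condition, and good points exist. Indeed, since $M\ge2k$, we can choose the $\cU_i\subset\cW$ with pairwise zero intersections. Since $M\le r+k$, we can choose $\cN_i$ with $\cN_i\cap\cW=\cU_i$. Since $k\le r$, we can choose $\cN_L$ meeting no $\cU_i$.

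The bad points therefore form a finite union of submanifolds of positive codimension. By Sard's theorem, almost every source is a regular value of $\pi$ and of its restriction to each of these submanifolds. If the fiber over such a source is nonempty, it is a manifold in which the bad points have positive codimension. It then contains a good point.

\section{Complex Transversals and Proof of Proposition~\ref{prop:k}, Part 1}\label{app:complex}

Put $P=N-M$ and $c=r+k-M$. The spaces $\cW\in\Gr(M,\C^N)$ with $\dim(\cW\cap\cN_i)\ge k$ form a Schubert variety. Its cohomology class $\omega$ is indexed by the partition with $k$ parts equal to $c$.

We use the following form of the solution of Horn's problem, which rests on the work of Klyachko and of Knutson and Tao \cite{Fulton,Belkale}. \emph{A product of Schubert classes in $\Gr(M,\C^{M+P})$ is nonzero if and only if there are $M\times M$ Hermitian matrices, with the corresponding partitions as spectra, whose sum is $\preceq P\bI$.}

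\begin{lemma}\label{lem:cx}
Let $1\le k\le M<r+k\le N$. Then $\omega^n\ne0$ if and only if $(M,k)$ is admissible. In that case every complex $n$-tuple of subspaces of codimension $r$ has an $(M,k)$-transversal, and so does every real $n$-tuple in some nonempty open set. Otherwise almost no $n$-tuple, real or complex, has one.
\end{lemma}
\begin{IEEEproof}
By the criterion above, $\omega^n\ne0$ if and only if there are rank-$k$ projections $\bPi_i$ on $\C^M$ with $\sum_i\bPi_i\preceq(P/c)\bI$. This depends on $(P,c)$ only through $P/c$. Duality of Grassmannians exchanges $(M,k)$ and $(P,c)$, so it also depends on $(M,k)$ only through $M/k$.

Suppose that $\alpha$ satisfies \eqref{eq:adm} and that $n$ projections on $\C^d$ sum to $\alpha\bI$. Take the direct sum of $M$ copies of each of the $n$ cyclic shifts of this tuple. We get $n$ projections on $\C^{ndM}$ that sum to $\alpha\bI$, each of rank $\alpha dM\ge ndk$. Subprojections of rank $ndk$ have sum $\preceq(P/c)\bI$. By the ratio invariance, $\omega^n\ne0$.

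Conversely, let $\omega^n\ne0$. For an integer $p\ge2$, minimize $\mathrm{tr}\,\bS^p$, where $\bS=\sum_i\bPi_i$, over rank-$k$ projections. Stationarity under conjugation of $\bPi_i$ shows that $\bPi_i$ commutes with $\bS^{p-1}$, and hence with $\bS$. Restricting to the top eigenspace of $\bS$ shows that $\alpha=\|\bS\|$ lies in $\mathcal A_n$. Taking traces, $\alpha$ is rational with denominator at most $M$. Also $nk/M\le\alpha\le M^{1/p}P/c$. For large $p$ this forces $\alpha\le P/c$.

By Kleiman's theorem \cite{Kleiman}, a generic complex tuple has a transversal if and only if $\omega^n\ne0$. The tuples that have one form a Zariski closed set. So this set is everything if $\omega^n\neq0$. Otherwise it is a proper subvariety, whose real points also have measure zero.

If $\omega^n\ne0$, the map $\pi$ of Appendix~\ref{app:trans} is onto over $\C$. It is therefore a submersion on a nonempty Zariski open subset of $\mathcal I$. The real points of $\mathcal I$ are Zariski dense, so $\pi$ is a submersion at a real point, and its real image contains an open set.
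\end{IEEEproof}

Part 1 of Proposition~\ref{prop:k} follows from Lemmas~\ref{lem:trans} and \ref{lem:cx}.

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

The lower bound and the equality statements are the case $k=1$ of Appendix~\ref{app:complex}. For the upper bounds we use the next lemma.

\begin{lemma}\label{lem:ext}
Let $\cW_0\subset\R^N$ have dimension $t<r$, let $j\ge1$, and suppose that $s(r-t)<j(N-t)$. Then any $s$ subspaces of codimension $r$ are all met by one subspace $\cW\supset\cW_0$ of dimension at most $t+j$.
\end{lemma}
\begin{IEEEproof}
Discard the subspaces that meet $\cW_0$. The others have images of codimension $r-t$ in $\R^N/\cW_0$, so it suffices to treat $t=0$. The cases $s\le j$ and $j\ge N$ are trivial, and we exclude them.

Write the subspaces as $\mathrm{Null}(\bA_i)$ with $\bA_i\in\R^{r\times N}$. For $\bu_1,\dots,\bu_s\in\R^j$ put
\[
\mathcal X=\{\bX\in\R^{N\times j}:\bA_l\bX\bu_l=\mathbf 0\text{ for all }l\},\qquad
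\mathcal X_i=\{\bX\in\mathcal X:\bX\bu_i=\mathbf 0\}.
\]
For generic $(\bA_l,\bu_l)_l$ these spaces have constant dimensions $d\ge jN-sr>0$ and $d_i$. By symmetry, $d_i$ does not depend on $i$. If $d_i=d$, then $\mathcal X=\bigcap_i\mathcal X_i$, which is zero because the $\bu_i$ span $\R^j$. Hence $d_i<d$.

A generic $\bX\in\mathcal X$ therefore has $\bX\bu_i\ne\mathbf 0$ for all $i$, and its image meets every $\mathrm{Null}(\bA_i)$. The conclusion extends from generic tuples to all tuples by closedness.
\end{IEEEproof}

With $t=0$, Lemmas~\ref{lem:ext} and \ref{lem:trans} give $M^*\le M_{\rm lin}$.

The same proof justifies the design \eqref{eq:design}, with $\bX=\bPhi^T$. The triples $(\bA,\bu,\bX)$ with $\bA_i\bX\bu_i=\mathbf 0$ and $\bX\bu_i\ne\mathbf 0$ for $i\le n$ form a vector bundle over an open set of pairs $(\bu,\bX)$. This variety is irreducible, and the random design has a density on it. The triples for which $\bX$ has full rank and the resulting point of $\mathcal I$ is good form a nonempty Zariski open subset, which thus has probability one.

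For the last bound in \eqref{eq:main}, put
\[
B=\lceil\sqrt m\rceil,\qquad j=\lceil1.3(1+1/B)m/B\rceil,\qquad M=Bj .
\]
Then $M+B\le1.3m+4\sqrt m+2$, and we show that $M^*\le M+B$. This is clear if $M\ge r$, so assume $M<r$.

Apply Lemma~\ref{lem:ext} successively with $t=0,j,\dots,(B-1)j$. The step at $t$ can handle at least $j(N-t)/(r-t)-1$ new null spaces. Then add $B$ single vectors, each handling one more. The number of null spaces that we can meet in dimension $M+B$ is thus at least
\[
\sum_{l=0}^{B-1}j\,\frac{N-lj}{r-lj}
=M+(N-r)\sum_{l=0}^{B-1}\frac{j}{r-lj}
\ge M-(N-r)\log\Big(1-\frac{M}{r+j}\Big),
\]
where we compared the sum with $\int_{-j}^{M-j}dt/(r-t)$.

Put $y=m/(r-m)$. By \eqref{eq:m}, $n\le m(N-m)/(r-m)=m+(N-r)y$. So it suffices to show that $M/(r+j)\ge1-e^{-y}$. Since $j\le r/B$,
\[
\frac{M}{r+j}\ge\frac{1.3\,m}{r}=\frac{1.3\,y}{1+y}.
\]
It remains to check that $(1+1/y)(1-e^{-y})\le1.3$. This function tends to $1$ as $y\to0$ and as $y\to\infty$. Its only critical point solves $e^y=1+y+y^2$ and exceeds $1.78$. The value there is $1+y/(1+y+y^2)<1.3$.

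\section{Proof of Proposition~\ref{prop:haar}}\label{app:haar}

In this appendix we write
\[
M=m,\qquad c=r+1-M,\qquad x=\sqrt{r/N}.
\]
Since $x\le1/C$, we may take $x$ to be smaller than any given absolute constant.

If $c\le1$, then $M^*\le r+1\le M+1$. If $n\le\delta N$, then \eqref{eq:m2} gives $nr<(1+\delta)MN$, so $M_{\rm lin}\le M+\lfloor\delta M\rfloor+1$. We may therefore assume that $c\ge2$ and $n>\delta N$.

Put $n_0=MN/c$, so that $n\le n_0$. From $n_0>\delta N$ we get $M>\delta c$, and hence $r<M+c\le2M/\delta$. Consequently
\begin{equation}\label{eq:NM}
N/M\le2x^{-3}.
\end{equation}
We also use the parameters
\[
b=\frac{N-2M-1}{2},\qquad\Lambda=\frac{2b}{c},\qquad\lambda=\frac{4r}{7M},\qquad z_0=\frac{M}{8r},\qquad\beta=b-\Lambda\lambda .
\]
Since $M,c\ge2$, we have $r/(cM)=1-(1-1/c)(1-1/M)\le3/4$. Thus $\lambda\le3c/7$ and $\beta\ge b/7\ge N/20$.

We first show that most of the null spaces have a common transversal with a probability that is not too small. We then amplify this probability and handle the remaining null spaces by Lemma~\ref{lem:ext}.

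\subsection{The second moment}

Let $\bu_1,\dots,\bu_{n'}$ be independent and uniform on the unit sphere of $\R^M$. By \cite[Thm.~5.39]{Vershynin}, there is an absolute constant $C_0$ such that
\[
\Big\|\sum_i\bu_i\bu_i^T\Big\|^{1/2}\le\sqrt{n'/M}+C_0
\]
with probability at least $1/2$. Take $C_1=2C_0+6$ and $n'=\min\{n,\lfloor(1-C_1x)n_0\rfloor\}$. Since $x\sqrt{N/c}\ge1$,
\[
\sqrt{n'/M}+C_0\le(1-3x)\sqrt{N/c}\le\sqrt\Lambda .
\]
So the event $\mathcal G=\{\|\sum_i\bu_i\bu_i^T\|\le\Lambda\}$ has probability at least $1/2$.

Realize $\cN_i$ as $\mathrm{Null}(\bA_i)$, where the $\bA_i\in\R^{r\times N}$ have independent standard Gaussian entries. Let $\bX$ be a uniformly distributed $N\times M$ matrix with orthonormal columns. For $\eta>0$, let $p_\eta$ be the standard Gaussian measure of the centered ball of radius $\eta$ in $\R^r$, and define
\[
Z=\E_{\bX,\bu}\Big[1_{\mathcal G}\prod_{i\le n'}p_\eta^{-1}\,1\{\|\bA_i\bX\bu_i\|\le\eta\}\Big].
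\]
Then $\E Z\ge1/2$.

For unit vectors $\bw,\bw'$ with inner product $q$, the density of $(\bA_i\bw,\bA_i\bw')$ is at most $(2\pi)^{-r}(1-q^2)^{-r/2}$. The density of $\bA_i\bw$ on the ball is at least $(2\pi)^{-r/2}e^{-\eta^2/2}$. Take an independent copy $(\bX',\bu')$, put $\bT=\bX'^T\bX$, and drop the indicator of $\mathcal G$ for the copy. This gives
\[
\E Z^2\le e^{n'\eta^2}\,\E\Big[1_{\mathcal G}\prod_i\big(1-\langle\bT\bu_i,\bu_i'\rangle^2\big)^{-r/2}\Big]
=e^{n'\eta^2}\,\E\Big[1_{\mathcal G}\prod_iF(\|\bT\bu_i\|^2)\Big].
\]
Here, by the binomial series and the even moments of the uniform distribution on the sphere,
\[
F(z)=\sum_{j\ge0}F_jz^j,\qquad F_j=\frac{(r/2)_j\,(1/2)_j}{j!\,(M/2)_j}.
\]

\subsection{A convex majorant}

Since $(r/2)_j/(M/2)_j\le(r/M)^j$, for $0\le z\le z_0$ we have
\[
F(z)\le(1-rz/M)^{-1/2}\le e^{\lambda z}\le(1-z)^{-\lambda}.
\]
Next, $c+M=r+1$ and $cM\ge r$ imply $(r+2j)(1+2j)\le(c+2j)(M+2j)$. This says that $(j+1)F_{j+1}\le(j+c/2)F_j$, and so $(1-z)F'(z)\le(c/2)F(z)$ on $[0,1)$.

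It follows that $\log F\le g$, where $g(0)=0$ and
\[
g'(z)=\frac{\lambda}{1-z}\quad(z<z_0),\qquad g'(z)=\frac{c}{2(1-z)}\quad(z>z_0).
\]
The function $g$ is nonnegative, and it is convex because $\lambda\le c/2$. Let $z_j$ and $\bv_j$ be the eigenvalues and orthonormal eigenvectors of $\bT^T\bT$. On $\mathcal G$, Jensen's inequality gives
\[
\sum_ig(\|\bT\bu_i\|^2)\le\sum_jg(z_j)\sum_i\langle\bu_i,\bv_j\rangle^2\le\Lambda\sum_jg(z_j).
\]
Hence $\E Z^2\le e^{n'\eta^2}J$, where $J=\E\exp\big(\Lambda\sum_jg(z_j)\big)$.

\subsection{The eigenvalue integral}

Put $S_0=1$ and, for $p\ge1$,
\[
S_p(\gamma)=\int_{[0,1]^p}\prod_{j<l}|z_j-z_l|\prod_jz_j^{-1/2}(1-z_j)^{\gamma}\,dz .
\]
The matrix $\bT$ is distributed as an $M\times M$ corner of a uniform orthogonal $N\times N$ matrix. So the joint density of $z_1,\dots,z_M$ is the integrand of $S_M(b)$ divided by $S_M(b)$ \cite[Thm.~3.3.4]{Muirhead}. The choice $\Lambda c/2=b$ gives the identity
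\[
(1-z)^be^{\Lambda g(z)}=(1-\min\{z,z_0\})^\beta .
\]
Split the integral for $J$ according to which variables exceed $z_0$. Bound by $1$ every difference that involves such a variable, and use $\int_0^1z^{-1/2}dz=2$. We obtain
\begin{equation}\label{eq:J}
J\le\frac1{S_M(b)}\sum_{j=0}^M\binom Mj\big(2(1-z_0)^\beta\big)^jS_{M-j}(\beta).
\end{equation}

To compare $S_{p-1}$ with $S_p$ for $1\le p\le M$, restrict the last variable in $S_p(\beta)$ to $[0,h]$, where $h=M/N$. There $z^{-1/2}(1-z)^\beta\ge e^{-M}$. For every real $a$, the mean of $\log|z-a|$ over $[0,h]$ is at least $\log(h/2e)$. So Jensen's inequality gives
\[
\int_0^h\prod_{l<p}|z-z_l|\,dz\ge h\Big(\frac h{2e}\Big)^{p-1}\ge\Big(\frac h{2e}\Big)^M .
\]
Therefore $S_{p-1}(\beta)\le(2e^2N/M)^MS_p(\beta)$. By \eqref{eq:NM} and $\beta z_0\ge M/(160x^2)$,
\[
2(1-z_0)^\beta(2e^2N/M)^M\le2\big(4e^2x^{-3}e^{-1/(160x^2)}\big)^M\le1
\]
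for small $x$. So \eqref{eq:J} yields $J\le2^MS_M(\beta)/S_M(b)$.

Finally, put $\tau=\beta/b\le1$. Use $(1-z)^\beta\le(1-\tau z)^b$ and substitute $z_j\mapsto z_j/\tau$. This gives $S_M(\beta)\le\tau^{-M^2/2}S_M(b)$. Moreover,
\[
\log(1/\tau)\le\frac{\Lambda\lambda}{\beta}\le\frac{14\lambda}{c}=\frac{8r}{Mc}.
\]
Hence $J\le2^Me^{4Mr/c}\le e^{5Mr/c}$.

By the Cauchy--Schwarz inequality, $\mathbb P[Z>0]\ge e^{-n'\eta^2}/(4J)$. If $Z>0$, some $(\bX,\bu)$ satisfies $\|\bA_i\bX\bu_i\|\le\eta$ for all $i\le n'$. As $\eta\downarrow0$, these events decrease, by compactness, to the event that $\cN_1,\dots,\cN_{n'}$ have an $(M,1)$-transversal. Since $Mr/c\ge2$, that event has probability at least
\begin{equation}\label{eq:low}
\tfrac14e^{-5Mr/c}\ge e^{-6Mr/c}=e^{-6x^2n_0}.
\end{equation}

\subsection{Amplification}

Let $Y$ be the largest number of the spaces $\cN_1,\dots,\cN_{n'}$ that are met by one $M$-dimensional subspace. Changing one $\cN_i$ changes $Y$ by at most one. By the bounded differences inequality \cite{McD}, each of the events $Y\ge\E Y+t$ and $Y\le\E Y-t$ has probability at most $e^{-2t^2/n'}$.

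The first bound and \eqref{eq:low} give $n'-\E Y\le\sqrt3\,xn_0$. The second gives $Y\ge\E Y-\delta n_0/2$, except with probability at most $e^{-\delta^2n_0/2}\le e^{-\delta^3N/2}$. Also $n-n'\le C_1xn_0+1\le(C_1+1)xn_0$.

Take $C\ge4(C_1+3)$. Outside the exceptional event, some $M$-dimensional $\cW_0$ then meets all but $s\le\frac34\delta n_0$ of $\cN_1,\dots,\cN_n$. Since $M\le N/4$,
\[
s(r-M)\le\tfrac34\delta MN\le\delta M(N-M).
\]
Lemma~\ref{lem:ext}, with $t=M$ and $j=\lfloor\delta M\rfloor+1$, extends $\cW_0$ to an $(M+j,1)$-transversal of all $n$ spaces. Lemma~\ref{lem:trans} completes the proof.

\section{Proof of Proposition~\ref{prop:k}, Parts 2 and 3}\label{app:double}

Let $\mathsf C(N,r,M,k)$ be the statement that every $n$-tuple of subspaces of codimension $r$ in $\C^N$ has an $(M,k)$-transversal. Let $\mathsf R(N,r,M,k)$ be its real analogue. The next lemma applies the halving principle of \cite{FM2}, and we include the short argument.

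\begin{lemma}\label{lem:double}
If $N,r,M,k$ are even, then $\mathsf C(N,r,M,k)$ implies $\mathsf R(N,r,M,k)$.
\end{lemma}
\begin{IEEEproof}
The hypothesis forces $k\le M$ and $r+k\le N$, and the case $M\ge r+k$ is trivial. Otherwise $(M,k)$ is admissible by Lemma~\ref{lem:cx}. Condition \eqref{eq:adm} is unchanged when $N,r,M,k$ are halved. So the Schubert class $\omega'$ of the halved problem satisfies $\omega'^n\ne0$.

Let $\mathcal F$ be the manifold of real tuples $(\cW,\cU_1,\dots,\cU_n)$ with $\cU_i\subset\cW\subset\R^N$, $\dim\cW=M$ and $\dim\cU_i=k$. Let $\mathcal F'$ be its complex analogue with all dimensions halved.

Consider the Grassmann bundle of even-dimensional subspaces $\cU$ of a real vector bundle $\mathcal E$ of even rank. By Borel's description of the cohomology of Grassmannians and the Leray--Hirsch theorem, its rational cohomology is obtained from that of the base by adjoining the Pontryagin classes of $\cU$ and $\mathcal E/\cU$, subject only to $p(\cU)p(\mathcal E/\cU)=p(\mathcal E)$. Complex Grassmann bundles have the same presentation in Chern classes. Hence $p_j\mapsto c_j$ defines a ring isomorphism $H^*(\mathcal F;\mathbb Q)\cong H^*(\mathcal F';\mathbb Q)$.

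Given real subspaces $\cN_i$, the quotient maps define a section of $\bigoplus_i\mathrm{Hom}(\cU_i,\R^N/\cN_i)$ over $\mathcal F$. Any zero of this section gives a transversal. The bundle is isomorphic to $\bigoplus_i(\cU_i\otimes\C)^{\oplus r/2}$, so its Euler class is $\pm\prod_ip_{k/2}(\cU_i)^{r/2}$.

Under the isomorphism, this class becomes, up to sign, the top Chern class of $\bigoplus_i\mathrm{Hom}(\cU_i',\C^{r/2})$. The push-forward of the latter to $\Gr(M/2,\C^{N/2})$ is $\omega'^n\ne0$. So the Euler class is nonzero, and the section has a zero.
\end{IEEEproof}

The statement $\mathsf C(N,r,M,k)$ holds for every $M\ge m_k$. Part 2 follows from Lemma~\ref{lem:double} with $M=2\lceil m_k/2\rceil$, together with Lemma~\ref{lem:trans}.

For Part 3, observe that for $l\ge2$ the statement $\mathsf C(N,r,M,l)$ implies each of
\[
\mathsf C(N,r,M-1,l-1),\qquad\mathsf C(N,r+1,M,l-1),\qquad\mathsf C(N-1,r,M,l-1).
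\]
For the first, pass to a hyperplane of the transversal. For the second, enlarge each given subspace by one dimension. For the third, pull the subspaces back along a surjection $\C^N\to\C^{N-1}$ and project the transversal.

Start from $\mathsf C(N,r,m_{k+4},k+4)$, and use at most three of these steps to make the first three arguments even. Lower the last argument by one if it is odd. We reach $\mathsf C(N',r',M',k')$ with all arguments even and
\[
N'\le N,\qquad r'\ge r,\qquad M'\le m_{k+4},\qquad k'\ge k .
\]
Lemma~\ref{lem:double} gives $\mathsf R(N',r',M',k')$. Now intersect the null spaces with $\R^{N'}\subset\R^N$, and shrink the intersections to codimension $r'$ in $\R^{N'}$. This produces an $(m_{k+4},k)$-transversal of $\cN_1,\dots,\cN_n$. Since $m_{k+4}\ge2k$, Lemma~\ref{lem:trans} gives $M_k^*\le m_{k+4}$.

\end{document}
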